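\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem*{Lem}{Lemma}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Length}{\operatorname{Length}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\D}{\mathbb D}

\begin{document}

\begin{center}
{\LARGE\bf The sharp Ahlfors inequality\\[1mm] for hyperbolic manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.3cm}\hrule\vspace*{0.8cm}

\begin{center}
{\bf Abstract}
\end{center}

\noindent We find the optimal constants in the Ahlfors inequality for bordered holomorphic curves in a compact Kobayashi hyperbolic manifold, in terms of its Brody constant and of an upper bound for its curvature. We also replace the Euler characteristic by the genus, with an arbitrarily small loss in its coefficient.

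\section{Introduction}

Ahlfors' theory of covering surfaces \cite{Ahlfors} rests on a Riemann--Hurwitz inequality that tolerates a boundary. Throughout, $\Sigma$ is a compact connected Riemann surface with nonempty boundary, and $\chi^-=\min(0,\chi(\Sigma))$. A \emph{bordered curve} in a hermitian manifold $(X,\omega)$ is a smooth map $f:\Sigma\to X$ that is holomorphic in the interior. Its area $A(f)$ and boundary length $L(f)$ are counted with multiplicity.

\begin{Theo}[Ahlfors]
For every closed Riemann surface $X$ with a hermitian metric there is a constant $H$ such that all bordered curves in $X$ satisfy
$$-\chi(X)\,\frac{A(f)}{\Area(X)}\le |\chi^-|+H\,L(f).$$
\end{Theo}

Let now $(X,\omega)$ be a compact Kobayashi hyperbolic manifold of any dimension. Its \emph{Brody constant} $m$ is the least number such that $\varphi^*\omega\le m^2h_{\D}$ for all holomorphic maps $\varphi:\D\to X$, where $h_\D$ is the Poincar\'e metric of curvature $-1$. It is finite by \cite{Brody}. Let $\kappa$ be an upper bound for the holomorphic sectional curvature of $\omega$, hence for the Gauss curvature of holomorphic curves in $X$. The Ahlfors--Schwarz lemma gives $\kappa m^2\ge-1$.

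Demailly \cite{Demailly} observed that a closed curve has area at most $-2\pi m^2\chi$. Duval \cite{Duval} and Kleiner \cite{Kleiner} obtained a linear isoperimetric inequality for discs. Saleur \cite{Saleur} treated all bordered curves: for $\kappa=1$ and $m\geq 1$, his theorem reads
$$A(f)\le\max\big(4\pi m^2|\chi^-|,\ 2e^{16m^2}L(f)\big).$$
Recently Liu, Yang and You \cite{LYY} proved that $A(f)\le C_0L(f)$ in genus zero, with a non-explicit constant that does not depend on the number of boundary components. Optimal constants have been studied for coverings of the sphere \cite{Zhang}, but to our knowledge not in the present setting.

For $\kappa m^2\ge-1$ put
$$C(m,\kappa)=\frac{\sinh\left(\frac\pi2 m\sqrt\kappa\right)}{\sqrt\kappa}.$$
This means $\frac\pi2m$ if $\kappa=0$, and $\sin(\frac\pi2m\sqrt{-\kappa})/\sqrt{-\kappa}$ if $\kappa<0$. Denote by $h$ the complete conformal metric of curvature $-1$ on the interior of $\Sigma$. Our main result is the following.

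\begin{Theo}\label{main}
Every bordered curve in $X$ satisfies
\begin{equation}\label{sharp}
A(f)\le 2\pi m^2|\chi^-|+C(m,\kappa)\,L(f).
\end{equation}
More generally, let $m>0$ and $\kappa\geq -1/m^2$. Let $g$ be a smooth conformal pseudometric on $\Sigma$ such that $g\le m^2h$, with curvature at most $\kappa$ where it does not vanish. Then
$$\Area_g(\Sigma)\le2\pi m^2|\chi^-|+C(m,\kappa)\Length_g(\partial\Sigma).$$
\end{Theo}

For $\kappa=1$ the coefficient of the length is thus $\sinh(\pi m/2)$. The inequality is optimal in every topological type, among manifolds with given $m$ and $\kappa$.

\begin{Theo}\label{opt}
Fix $m>0$, $\kappa>-1/m^2$ and a topological type of bordered surface. There are compact hyperbolic Riemann surfaces $(X_j,\omega_j)$, with Brody constant $m$ and curvature at most $\kappa$, and bordered curves $f_j$ of this type in $X_j$, such that
$$\frac{A(f_j)-2\pi m^2|\chi^-|}{L(f_j)}\longrightarrow C(m,\kappa).$$
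Moreover, the coefficient $2\pi m^2$ in \eqref{sharp} cannot be lowered, whatever the coefficient of $L(f)$.
\end{Theo}

If we give up the explicit coefficient of the length, the number of boundary components can be removed from \eqref{sharp}. This extends the inequality of \cite{LYY}, for manifolds, to all genera.

\begin{Theo}\label{genus}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$, depending only on $(X,\omega)$ and $\varepsilon$, such that every bordered curve of genus $\gamma$ in $X$ satisfies
$$A(f)\le(1+\varepsilon)\,4\pi m^2\max(0,\gamma-1)+C_\varepsilon L(f).$$
\end{Theo}

The coefficient $4\pi m^2$ is again the best possible. We do not know whether one can take $\varepsilon=0$. The proof of Theorem \ref{genus} uses the genus zero case from \cite{LYY}. Theorems \ref{main} and \ref{opt} do not depend on that work.

The second part of Theorem \ref{main} also applies outside the compact hyperbolic case. Suppose that $X$ is any compact hermitian manifold, and that $Y\subset X$ is a hyperbolically embedded open set with Brody constant $m$. If $f^{-1}(X\setminus Y)$ consists of $N$ interior points, we remove small discs around them and obtain in the limit a truncated second main theorem:
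$$A(f)\le2\pi m^2\max(0,N-\chi(\Sigma))+C(m,\kappa)L(f).$$
For a holomorphic function on $\overline\D$, and for a meromorphic function viewed as a map to the unit sphere, we get respectively
$$\frac{A(f)}{L(f)}\le\frac\pi4\sup_\D\,(1-|\zeta|^2)|f'|,\qquad
\frac{A(f)}{L(f)}\le\sinh\Big(\frac\pi2\sup_\D\frac{(1-|\zeta|^2)|f'|}{1+|f|^2}\Big).$$
Both bounds are sharp, as shown by $\zeta$ and $e^{im\zeta}$ on long rectangles in the strip $|\operatorname{Im}\zeta|<\pi/2$.

\section{Proof of Theorem \ref{main}}

Kleiner and Saleur work with the curves parallel to the boundary. We use instead the level curves of the ratio of two conformal metrics, as in the work of Nicola--Tilli \cite{NT} and Kulikov \cite{Kulikov}. The isoperimetric inequality used there is not sharp for our extremal surfaces. We replace it by a divergence inequality modelled on them.

The first assertion of the theorem is the second one for $g=f^*\omega$. After dividing $g$ by $m^2$ we may take $m=1$, and by continuity we may assume $\kappa>-1$. Write $C=C(1,\kappa)$.

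Near each boundary component there are conformal coordinates $(s,r)$, with $r=0$ on $\partial\Sigma$, in which $h=(ds^2+dr^2)/\sin^2r$. (If $\Sigma$ is a disc, replace $\sin$ by $\sinh$.) We first enlarge $g$ by solving an obstacle problem. The barrier is in the spirit of Lehto and Virtanen \cite{LV}.

\begin{Lem}
For every $\eta>0$ there is a conformal metric $\hat g$ on $\Sigma$, positive and $C^1$ up to the boundary, such that $g\le\hat g\le h$ and $\Length_{\hat g}(\partial\Sigma)\le\Length_g(\partial\Sigma)+\eta$, and which is smooth of curvature $\kappa$ at the interior points where $\hat g<h$.
\end{Lem}

\begin{proof}
Fix a smooth conformal metric $g_0$ equal to $ds^2+dr^2$ near $\partial\Sigma$, with curvature $K_0$ and Laplacian $\Delta_0$. Let $g_1$ be a small multiple of the Poincar\'e metric of a slightly larger surface. Then $g_1\le h$ and its curvature is less than $\kappa$. Write $g,g_1,h$ as $e^{2v_g}g_0$, $e^{2v_1}g_0$, $e^{2v_h}g_0$. The function $v_-=\max(v_g,v_1)$ is continuous on $\Sigma$. If $g_1$ is small enough, there is a smooth function $\phi>v_-$ on $\partial\Sigma$ with $\int e^\phi ds\le\Length_g(\partial\Sigma)+\eta$.

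On the collars $r\le\rho$ put
$$V=\phi(s)+\Lambda\,\frac r\rho\Big(2-\frac r\rho\Big),\qquad\Lambda=\log\frac4\rho-\min\phi.$$
We have $\Delta_0V=\phi''-2\Lambda/\rho^2$ and $e^{2V}=O(\rho^{-2})$, while $\Lambda\to\infty$ as $\rho\to0$. We can therefore fix $\rho$ so that $\Delta_0V<-|\kappa|e^{2V}$ and $V\ge v_-$ on the collars, and $V>v_h+1$ for $r=\rho$.

Let $\theta_j:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1/j,\infty)$. Consider the problem
$$\Delta_0v=K_0-\theta_j(v-v_h)\,\kappa e^{2v}+\big(1-\theta_j(v-v_h)\big)e^{2v_h},\qquad v|_{\partial\Sigma}=\phi.$$
For $v$ in a bounded range the right side is bounded on $\Sigma$ uniformly in $j$, since its last term vanishes unless $v_h<v$. The function $v_-$ is a weak subsolution, being locally a maximum of subsolutions. The function $v_h+1/j$ solves the equation in the interior. Let $v_+$ be $\min(V,v_h+1/j)$ on the collars and $v_h+1/j$ elsewhere. It is a continuous weak supersolution, bounded uniformly in $j$, with $v_+\ge v_-$ and $v_+=\phi$ on $\partial\Sigma$.

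Truncate the nonlinearity between $v_-$ and $v_+$. Schauder's fixed point theorem gives a solution $v_j$, and the maximum principle on $\{v_j<v_-\}$ and $\{v_j>v_+\}$ shows that these sets are empty. The $v_j$ are bounded in $W^{2,4}(\Sigma)$, so a subsequence converges in $C^1(\Sigma)$ to a function $v$ with $v_g\le v\le v_h$. On $\{v<v_h\}$ we have $\Delta_0v=K_0-\kappa e^{2v}$, so $v$ is smooth there. Take $\hat g=e^{2v}g_0$.
\end{proof}

It suffices to prove the inequality for $\hat g$, whose boundary length we denote by $L$. From now on gradients, areas and lengths refer to $h$ unless otherwise indicated. Write
$$\hat g=e^{-2u}h,\qquad p=|\nabla u|,\qquad \Sigma(t)=\{u\le t\},\qquad\mu(t)=\Area(\Sigma(t)).$$
The function $u\ge0$ is $C^1$ and proper on the interior of $\Sigma$. On $\{u>0\}$ it is smooth and satisfies
\begin{equation}\label{pde}
\Delta u=S(u),\qquad S(t)=1+\kappa e^{-2t}>0.
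\end{equation}
Where $u>0$ and $p>0$, let $k=\dv(\nabla u/p)$ be the geodesic curvature of the level curves. Thus
\begin{equation}\label{pk}
pk=S(u)-\Hess u(\nabla u,\nabla u)/p^2.
\end{equation}
Near $\partial\Sigma$ we have $u=-\log r-v+O(r^2)$, with $v$ of class $C^1$ up to the boundary. Hence $p\to1$ at $\partial\Sigma$, and
\begin{equation}\label{bdry}
e^{-T}\mu(T)\to L,\qquad e^{-T}\Length(\partial\Sigma(T))\to L\qquad(T\to\infty).
\end{equation}

We now describe the model. For $0<y<\pi/2$ put
$$z=\frac\pi2-y,\qquad a=\tan y,\qquad c=\cosh(\sqrt\kappa\,y),\qquad b=\frac{\sinh(\sqrt\kappa\,y)}{\sqrt\kappa\;c},$$
with the usual meaning if $\kappa\le0$. A prime denotes $d/dy$. Then $a'=1+a^2$, $b'=1-\kappa b^2=c^{-2}$ and $c'=\kappa bc$. Since $\kappa>-1$,
\begin{equation}\label{elem}
0<b\le a,\qquad \sin y\le bc,\qquad za=z\cot z\le1.
\end{equation}
The metrics $(dx^2+dy^2)/c^2$ and $(dx^2+dy^2)/\cos^2y$ have curvatures $\kappa$ and $-1$. Their ratio is $\tau^2$, where
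$$\tau=e^{-t},\qquad t=\log\frac c{\cos y},\qquad t'=a+\kappa b>0,\qquad t''=\frac{S(t)}{\cos^2y}.$$
We regard all functions of $y$ as functions of $t\in(0,\infty)$, and a dot denotes $d/dt$. Define
$$q=t'\cos y,\qquad B=1-z(a-b),\qquad n=-\dot B,\qquad\psi=zb,\qquad w=n-\psi.$$
Here $q$ is the value of $p$ in the model. Differentiation gives
\begin{gather}
q\dot q=S-q\sin y,\qquad nt'=z(a^2+\kappa b^2)-(a-b),\label{qn}\\
wt'=b-aB=-(a-b)(1-za)\le0.\label{w}
\end{gather}
On $\{u>0\}$ these functions are evaluated at $t=u$. Where $p>0$, set
$$\xi=\log\frac pq,\qquad W=(w-n\xi)\,\nabla u.$$

The theorem follows from three properties.
\begin{enumerate}
\item $\chi(\Sigma(t))\ge\chi^-$ for every regular value $t>0$.
\item $p\le q+(1+\sin y)\,u$ on $\{u>0\}$.
\item $n\ge0$, and $\ \dv W-npk+B\ge e^{-2u}$ on $\{u>0,\ p>0\}$.
\end{enumerate}

We first deduce the theorem from them. By Property 3 and \eqref{w} we have $0\le n\le\psi$. Therefore
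\begin{equation}\label{lim}
\begin{aligned}
&B\to1,\quad n\to0,\quad w\to0,\quad t/q\to0&&\text{as }t\to0,\\
&e^tB\to C,\quad n=O(\tau),\quad w=O(\tau^2),\quad q\to1&&\text{as }t\to\infty.
\end{aligned}
\end{equation}
For the first line, note that $t\sim(1+\kappa)y^2/2$ and $q\sim(1+\kappa)y$. For the second, use $1-za=O(z^2)$, $\tau\sim z/c$, and $bc=C$ at $y=\pi/2$. In particular $\int_0^\infty n\,dt=1$.

Let $0<\varepsilon<T$ be regular values of $u$, and $U=\{\varepsilon<u<T\}$. The divergence theorem holds for $W$ on $U$ in spite of the critical points. Indeed $\Delta u>0$, so near any point one of the first partial derivatives of $u$ has nonzero differential. Hence $\{p=0\}$ is negligible and $\log p$ is integrable on $U$. Also $pk$ is bounded, by \eqref{pk}. We may thus replace $p$ by $\sqrt{p^2+\sigma}$ in the definition of $W$ and let $\sigma\to0$ by dominated convergence.

The coarea and Gauss--Bonnet formulas give
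$$\int_Unpk=\int_\varepsilon^Tn(t)\big(\mu(t)+2\pi\chi(\Sigma(t))\big)\,dt,$$
and integration by parts gives
$$\int_UB=\big[B\mu\big]_\varepsilon^T+\int_\varepsilon^Tn\mu\,dt.$$
Let $\mathcal F(t)=\int_{\partial\Sigma(t)}(w-n\xi)\,p$ be the flux of $W$. Integrating Property 3 and using Property 1, we obtain
$$\Area_{\hat g}(U)\le\big[\mathcal F+B\mu\big]_\varepsilon^T+2\pi|\chi^-|.$$
Since $\Area_{\hat g}(\Sigma(\varepsilon))\le\mu(\varepsilon)$, it follows that
$$\Area_{\hat g}(\Sigma(T))\le2\pi|\chi^-|+B(T)\mu(T)+\mathcal F(T)-\mathcal F(\varepsilon)+(1-B(\varepsilon))\mu(\varepsilon).$$
By Property 2,
$$-\mathcal F(\varepsilon)\le\big(|w|+n\log(1+2\varepsilon/q)\big)\int_{\partial\Sigma(\varepsilon)}p.$$
The last integral is at most $\int_{\partial\Sigma(T)}p$, because $\Delta u>0$ on $U$. So the upper limit of $-\mathcal F(\varepsilon)$ as $\varepsilon\to0$ is at most $0$, by \eqref{lim}. As $T\to\infty$, we have $\xi\to0$ uniformly on $\partial\Sigma(T)$. Then \eqref{bdry} and \eqref{lim} give $\mathcal F(T)\to0$ and $B(T)\mu(T)\to CL$. We conclude that $\Area_{\hat g}(\Sigma)\le2\pi|\chi^-|+CL$, as required.

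\begin{proof}[Proof of Property 1]
We may assume $\Sigma(t)\neq\emptyset$. By \eqref{pde}, $u$ has no local maximum in $\{u>0\}$. So each component of $\Sigma\setminus\Sigma(t)$ contains a boundary circle of $\Sigma$. It is also adjacent to a boundary circle of $\Sigma(t)$, hence its Euler characteristic is at most $0$. By additivity, $\chi(\Sigma(t))\ge\chi(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Property 2]
This is a maximum principle for the gradient, of the kind used by Modica \cite{Modica}. For $\kappa=0$ it is related to the distortion theorems of Liu and Minda \cite{LM}.

For $\lambda>1$ let $\Phi=\Phi_\lambda$ be the solution on $[0,\infty)$ of
$$\Phi\dot\Phi=S+\lambda\Phi,\qquad\Phi(0)=\lambda-1.$$
It is continuous and increasing in $\lambda$, and $\Phi_\lambda(t)\ge\lambda-1+t$. Since $p$ is bounded, $p\le\Phi_\lambda(u)$ everywhere for large $\lambda$. Suppose that this fails for some $\lambda>1$. As $u$ is proper, there is then a $\lambda>1$ for which $P=\frac12(p^2-\Phi(u)^2)$ is nonpositive and vanishes at some point.

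At this point $p>0$, hence $u>0$. The equation $\nabla P=0$ shows that $\nabla u$ is an eigenvector of $\Hess u$ with eigenvalue $S+\lambda\Phi$. The other eigenvalue is therefore $-\lambda\Phi$. Bochner's formula in curvature $-1$ gives, at this point,
\begin{align*}
\Delta P&=(S+\lambda\Phi)^2+\lambda^2\Phi^2+(\dot S-1)\Phi^2-S(S+\lambda\Phi)-(\dot S+\lambda\dot\Phi)\Phi^2\\
&=(\lambda^2-1)\Phi^2>0.
\end{align*}
This is impossible at a maximum. So $p\le\Phi_\lambda(u)$ for all $\lambda>1$.

Wherever $\Phi\ge q$, \eqref{qn} gives $\dot\Phi-\dot q\le\lambda+\sin y$. Since $\sin y$ increases with $t$, we get $\Phi-q\le\lambda-1+(\lambda+\sin y)t$. Now let $\lambda\to1$.
\end{proof}

\begin{proof}[Proof of Property 3]
Put $R=S\psi+\tau^2-B$ and $Q=Sn-R=Sw+B-\tau^2$. We need three identities:
\begin{gather}
q^2\dot w+nq\dot q=R,\qquad q^2\dot n+Sn=2R,\label{id}\\
t'Q=(1+\kappa B)(b-a\tau^2).\label{Q}
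\end{gather}
Differentiate $wt'=b-aB$ in $y$ and multiply by $\cos^2y$. This gives $q^2\dot w+Sw=\tau^2-B+nq\sin y$, and adding $nq\dot q=nS-nq\sin y$ yields the first identity. The same operation on the formula for $nt'$ gives $q^2\dot n+Sn=2\tau^2(1+\kappa\psi)-2(1-za)$. This is the second identity, because $1-za=B-\psi$. For the third, expand
$$t'Q=(1+\kappa\tau^2)(b-aB)+(a+\kappa b)(B-\tau^2).$$

Next we collect some inequalities. By \eqref{elem},
$$1+\kappa B-zt'=(1+\kappa)(1-za)\ge0,\qquad a\tau=\frac{\sin y}c\le b.$$
So \eqref{Q} gives
\begin{equation}\label{Qlow}
Q\ge\psi\,(1-\tau)\,\frac{1+\kappa B}{zt'}>0,\qquad\text{with}\quad\frac{1+\kappa B}{zt'}\ge1.
\end{equation}
We have $B\le1$ by \eqref{elem}, and $n\le\psi\le B$ by \eqref{w} and \eqref{elem}. Hence $e^tB$ is nondecreasing, and
\begin{equation}\label{B}
\tau\le B\le1.
\end{equation}
By \eqref{id}, $q^2\dot n=Sn-2Q<Sn$. If $n$ were negative at some point, it would decrease from then on, and $B$ would tend to $+\infty$. Thus $n\ge0$.

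By \eqref{pde} and \eqref{pk},
$$\dv W=S(w-n\xi)+p^2\big(\dot w-\dot n\xi+n\dot q/q\big)-n(S-pk).$$
With $p=qe^\xi$ and \eqref{id}, this becomes
$$\dv W-npk+B-\tau^2=G(\xi):=R\,(e^{2\xi}-1)-Sn\,\xi-q^2\dot n\,\xi e^{2\xi}.$$
Fix $t$ and regard $\xi$ as a variable. Then $G(0)=0$ and
$$\frac{dG}{d\xi}=2\xi e^{2\xi}\Big[2Q-Sn\Big(1-e^{-\xi}\,\frac{\sinh\xi}\xi\Big)\Big].$$
For $\xi<0$ the bracket is positive, so $G\ge0$ there. For $\xi>0$ the bracket is at least $2Q-Sn(1-e^{-\xi})$. By Property 2 we only need to consider $e^\xi\le1+\delta/q$, where $\delta=(1+\sin y)t$. In this range $1-e^{-\xi}\le\delta/(q+\delta)$. As $n\le\psi$, it remains to prove
\begin{equation}\label{last}
2Q\Big(1+\frac q\delta\Big)\ge S\psi.
\end{equation}
Now $q/\delta=t'\tan(z/2)/t\ge zt'/(2t)$, and $(1-\tau)/t\ge\tau$. So \eqref{Qlow} gives
$$\frac{2Q}\psi\Big(1+\frac q\delta\Big)\ge2(1-\tau)+\tau(1+\kappa B)=S+(1-\tau)+\kappa\tau(B-\tau).$$
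By \eqref{B} and $\kappa>-1$, the right side is at least $S$. This proves \eqref{last}.
\end{proof}

\section{Proof of Theorem \ref{opt}}

We take $m=1$ and keep the notation of the model. Suppose first that $\chi\le0$. Let $Y$ be a complete hyperbolic surface without cusps, diffeomorphic to the interior of a surface of the given type. It consists of a convex core, of area $2\pi|\chi|$, and of funnels
$$h=\frac{dx^2+dy^2}{\cos^2y},\qquad 0\le y<\frac\pi2.$$
(For an annulus the core is a closed geodesic.) Let $\ell$ be the sum of the periods of $x$ over the funnels. Keep $h$ on the core, and replace it by $e^{-2t}h=(dx^2+dy^2)/c^2$ on the funnels. The new metric has area $2\pi|\chi|+\ell\,b(\pi/2)$ and boundary length $\ell/c(\pi/2)$. It therefore gives equality in \eqref{sharp}. We have to smooth it and to realize it in closed surfaces.

On a funnel, the metric $e^{-2u(y)}h$ has curvature at most $\kappa$ if and only if $u''\cos^2y\le1+\kappa e^{-2u}$. Let $\theta_j:(0,\pi/2)\to[0,1]$ be smooth, compactly supported and equal to $1$ on $[1/j,\pi/2-1/j]$. Solve
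$$u_j''\cos^2y=\theta_j\,(1+\kappa e^{-2u_j}),\qquad u_j(0)=u_j'(0)=0.$$
Then $u_j$ is nondecreasing, vanishes near $0$, and is affine beyond the support of $\theta_j$. Modify it on this last interval so that it is smooth, nondecreasing, concave there, and constant near $\pi/2$. Use the same $u_j$ on all funnels, and put $u_j=0$ on the core. The smooth metric $e^{-2u_j}h\le h$ has curvature at most $\kappa$, and is a constant multiple of $h$ outside a compact set. Moreover $u_j\to t$ locally uniformly on $[0,\pi/2)$.

The surface $Y$ covers a closed hyperbolic surface: double the core, or, for an annulus, choose $Y$ to be a covering with cyclic fundamental group. Scott's theorem \cite{Scott} states that if a covering of a closed surface has finitely generated fundamental group, then each of its compact subsets embeds in an intermediate finite covering. So any compact part of $Y$ embeds isometrically in a closed hyperbolic surface $X_j$. If this part is large enough, $e^{-2u_j}h$ extends to a metric $\omega_j$ on $X_j$, equal elsewhere to a constant multiple of the Poincar\'e metric. Its curvature is at most $\kappa$, and its Brody constant is $\max e^{-u_j}=1$ by the Schwarz--Pick lemma. Take for $f_j$ the inclusion of the union of the core and the regions $y\le y_j$, where $y_j\to\pi/2$ slowly enough. These curves have the required property.

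For discs, take in the universal covering of each of the annuli just constructed a piece making a large number of turns, and round its corners. The ratio of area to length tends to that of the annulus.

Finally, let $X$ be a closed surface with its Poincar\'e metric. Remove an arbitrarily small disc from an unramified covering of $X$ of genus $\gamma$. The resulting curve has $|\chi^-|=2\gamma-1$, area close to $4\pi(\gamma-1)$, and length close to $0$. Letting $\gamma\to\infty$ proves the last assertion. The same curves show that $4\pi m^2$ cannot be lowered in Theorem \ref{genus}.\qed

\section{Proof of Theorem \ref{genus}}

We use two known results. The first is \cite[Theorem B]{LYY}: there is a constant $C_0$, depending only on $(X,\omega)$, such that $A(f)\le C_0L(f)$ whenever the source has genus zero. It applies to sources with corners, by rounding them, and it settles the case $\gamma=0$.

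The second is Wente's inequality \cite{Wente}, \cite[Chapter 3]{Helein}. Write $\nabla^\perp=(-\partial_y,\partial_x)$, and let $\alpha,\beta$ be $W^{1,2}$ functions on a disc $D$. Then the solution of $\Delta\varphi=\nabla\alpha\cdot\nabla^\perp\beta$ with zero boundary values is continuous, and $\|\nabla\varphi\|_2\le C_1\|\nabla\alpha\|_2\|\nabla\beta\|_2$ for an absolute constant $C_1$. If moreover $\alpha$ is bounded and $\vartheta\in W^{1,2}_0(D)$ is bounded, integration by parts gives
\begin{equation}\label{wente}
\Big|\int_D\alpha\,\nabla\vartheta\cdot\nabla^\perp\beta\Big|\le C_1\|\nabla\alpha\|_2\|\nabla\beta\|_2\|\nabla\vartheta\|_2.
\end{equation}

Let $f$ be a nonconstant bordered curve of genus $\gamma\ge1$. After shrinking $\Sigma$ slightly, we may assume that $f$ is an immersion near $\partial\Sigma$. Embed $X$ isometrically in $\mathbb R^N$. Parametrize each boundary component by arc length $s\in\mathbb R/L_i\mathbb Z$, and put $\rho_i=\min(1,L_i)$. Attach to it, by conformal welding, the flat cone $dr^2+(r/\rho_i)^2ds^2$, $0\le r\le\rho_i$, which is conformally a disc. We obtain a closed Riemann surface $\widehat\Sigma$ of genus $\gamma$. Extend $f$ to each cone by
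$$F(r,s)=f(0)+\frac r{\rho_i}\big(f(s)-f(0)\big).$$
The gradient of $F$ on the cone is bounded in terms of $X$, and the cone has area at most $L_i$. The map $F$ is continuous and of class $W^{1,2}$ on $\widehat\Sigma$, with values in the convex hull of $X$.

Let $\mu$ now denote the area measure of $f$ on $\Sigma$. Let $\nu$ be the sum of the length measure of $f$ on $\partial\Sigma$ and the energy measure of $F$ on the cones. Then $\mu(\widehat\Sigma)=A(f)$ and $\nu(\widehat\Sigma)\le C_2L(f)$, where $C_2$ depends only on $X$. Lift $F$, $\mu$ and $\nu$ to the universal covering, which is $\mathbb C$ or $\D$.

Consider concentric Euclidean discs $D_r\subset D_R$, relatively compact in this covering. The part of $D_r$ lying over $\Sigma$ is planar. For almost every $r$, the genus zero inequality and the Cauchy--Schwarz inequality give
$$\mu(D_r)\le C_0\,\nu(D_R)+C_0\Big(2\pi r\,\frac d{dr}\mu(D_r)\Big)^{1/2}.$$
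Integrating this differential inequality, we get
\begin{equation}\label{la}
\mu(D_r)\le C_0\,\nu(D_R)+\frac{2\pi C_0^2}{\log(R/r)}.
\end{equation}
If $\gamma=1$, take $R=2r$, divide by $r^2$ and let $r\to\infty$. This gives $\mu(\widehat\Sigma)\le4C_0\nu(\widehat\Sigma)$, as required.

Suppose $\gamma\ge2$. From now on $D_r$ is centred at $0\in\D$, and $|D_r|$ is its area for $h_\D$. Fix $R\in(1/2,1)$ such that the area of $D_{1/2}$ for the Poincar\'e metric of $D_R$ is less than $(1+\varepsilon)|D_{1/2}|$. We claim that there is $\delta>0$, depending only on $(X,\omega)$ and $\varepsilon$, such that
\begin{equation}\label{claim}
\nu(D_R)\le\delta\quad\Longrightarrow\quad\mu(D_{1/2})\le(1+\varepsilon)m^2|D_{1/2}|.
\end{equation}

Otherwise there are lifted maps $F_j$ that violate the conclusion, with $\nu_j(D_R)\to0$. We show that a subsequence converges strongly; a related compactness theorem is proved by another method in \cite[Section 3]{LYY}. By \eqref{la}, every point of $D_R$ is the centre of discs on which the upper limit of the energy of $F_j$ is as small as we wish. So we may assume that $F_j\to F_\infty$ weakly in $W^{1,2}_{\rm loc}(D_R)$ and almost everywhere.

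Extend the complex structure of $X$ to a smooth compactly supported matrix-valued function $J$ on $\mathbb R^N$. The expression $\nabla F_j-J(F_j)\nabla^\perp F_j$ vanishes outside the cones, so it tends to $0$ in $L^2$. Hence $\nabla F_\infty=J(F_\infty)\nabla^\perp F_\infty$. Let $\varphi$ be a cutoff function supported in a small disc $D$, and put $H_j=\varphi\,(F_j-F_\infty)$. By dominated convergence, $\nabla H_j-J(F_j)\nabla^\perp H_j\to0$ in $L^2$. Pair this with $\nabla H_j$ and apply \eqref{wente} to each entry of $J$:
$$\|\nabla H_j\|_2^2\le C_3\,\|\nabla F_j\|_{L^2(D)}\,\|\nabla H_j\|_2^2+o(1),$$
where $C_3$ depends only on $X$. For $D$ small enough, this forces $\|\nabla H_j\|_2\to0$. So $F_j\to F_\infty$ strongly in $W^{1,2}_{\rm loc}$.

Since $\Delta F_\infty=\nabla(J(F_\infty))\cdot\nabla^\perp F_\infty$, the map $F_\infty$ is continuous by Wente's result. Also $\operatorname{dist}(F_j,X)\,\nabla F_j\to0$ in $L^2$, so $\operatorname{dist}(F_\infty,X)\,\nabla F_\infty=0$. Thus $\operatorname{dist}(F_\infty,X)$ is constant, and $F_\infty$ is either constant or $X$-valued. In the second case it solves the Cauchy--Riemann equations weakly in charts, so it is holomorphic. In both cases the definition of $m$ and the choice of $R$ give
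$$\lim\mu_j(D_{1/2})=\Area\big(F_\infty|_{D_{1/2}}\big)<(1+\varepsilon)m^2|D_{1/2}|.$$
This contradiction proves \eqref{claim}.

Combining \eqref{claim} with \eqref{la}, which covers the case $\nu(D_R)>\delta$, we find a constant $C_4$ depending only on $(X,\omega)$ and $\varepsilon$ such that
$$\mu(D_{1/2})\le(1+\varepsilon)m^2|D_{1/2}|+C_4\,\nu(D_R).$$
Any point of the covering can be taken as the origin, so this holds for the hyperbolic discs of the same radii about every point. Integrate over the centres in a fundamental domain, whose area is $4\pi(\gamma-1)$. By Fubini's theorem,
$$|D_{1/2}|\,\mu(\widehat\Sigma)\le(1+\varepsilon)m^2|D_{1/2}|\cdot4\pi(\gamma-1)+C_4\,|D_R|\,\nu(\widehat\Sigma).$$
Since $\nu(\widehat\Sigma)\le C_2L(f)$, the theorem follows.\qed

\end{document}
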